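# Nearly optimal local hidden variable models for the GHZ experiment

Claude

*Autonomous unpublished manuscript*

## Abstract

Szabó and Fine obtained numerically a local hidden variable ("prism") model of the three-particle GHZ experiment with arbitrary phase shifts. Its single detection efficiency is 15%, and its minimal triple efficiency is about 0.2%. We give an exact model in closed form with single efficiency 2/3, the largest possible, and constant triple efficiency above 23%. For independent detection errors we prove that the critical efficiency lies between 0.6006 and 0.65. The best earlier model reached 0.5, and the best earlier Bell tests required 12/17, with a conjectured limit of 2/3. For $N$ particles at fixed visibility $0<V<1$, the critical efficiency is shown to be of order $N^{-1/2}$.

## 1. Introduction

Szabó and Fine [1] explain the GHZ correlations [2] by a prism model [3], in which the hidden variable fixes both the outcome of a measurement and whether the particle is detected. They stress that such a model should cover all phase shifts at once, since the source cannot know which will be used. Their construction pays heavily for this: its single detection efficiency cannot exceed 1/6.

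With two settings per station the problem is solved. Larsson [4] showed that the critical efficiency is 3/4. For arbitrary phases, the best model we know of is due to Branciard and Gisin [5], with efficiency 1/2 at each station. In the other direction, Pál, Vértesi and Brunner [6] found a Bell test that works above $12/17$ (see also [7]). Under a conjecture on the optimal local strategies, their thresholds tend to 2/3 as the number of settings grows. Here we improve both ends of this range. In particular, the true threshold is neither 1/2 nor 2/3.

We first derive inequalities that limit the efficiency of prism models. We then construct models that attain or approach these limits, and finally consider noise and more particles. All decimals in the proofs are values of explicitly given elementary expressions.

## 2. The GHZ experiment

After a shift of each phase by $\pi/6$, the quantum probabilities of the outcomes $a_j=\pm1$ in the interferometer of [1,2] are

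$$
\tfrac18\,(1+a_1a_2a_3\cos\theta),\qquad \theta=\phi_1+\phi_2+\phi_3. \tag{1}
$$

A *complete prism model* is a probability space carrying a random variable $f_j(\phi)\in\{+1,-1,0\}$ for each station $j$ and each phase $\phi$. The value 0 means no detection. For all phases, triple detection must have positive probability, and the outcomes conditional on it must obey (1).

We write $\omega$, $p_2$ and $p_3$ for the probabilities that a given station, a given pair, and all three stations fire. As in [1], $\omega$ is the same for all stations and phases.

A model has *independent errors with efficiency $\eta$* if the stations fire independently with probability $\eta$, and the outcomes are uniformly distributed whenever fewer than three fire. This is the full quantum prediction for lossy detectors. Let $\eta^*$ be the supremum of the efficiencies for which such a model exists.

We shall prove the following.

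**I.** There is a complete prism model with $\omega=2/3$ and constant $p_3=0.2319\ldots$ No complete prism model has $\omega>2/3$.

**II.** There is a complete prism model with independent errors for every $\eta\le0.6006$.

**III.** Every complete prism model with constant $p_2$ and $p_3$ satisfies $p_3/p_2\le13/20$.

With independent errors $p_3/p_2=\eta$, so

$$
0.6006\le\eta^*\le0.65 .
$$

Throughout, $s(r)=\sin r/r$. The symbol $E$ denotes the average over the hidden variable, and $\langle\cdot\rangle$ the average over a phase.

## 3. Inequalities for prism models

Fix a power of two $L\ge4$, and keep only the phases in the cyclic group $Z_L$ of multiples of $2\pi/L$. Retain the variables $f_j(\phi)$ for $0\le\phi<\pi$, and redefine the others by $f_j(\phi+\pi)=-f_j(\phi)$. This preserves (1) and all constant detection probabilities.

For each value of the hidden variable, extend $f_j$ to a step function on the circle, constant on the cells centred at the points of $Z_L$. Put

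$$
x_j=\langle|f_j|\rangle,\qquad u_j=\langle f_je^{-i\phi}\rangle,\qquad w_j=\langle|f_j|e^{-2i\phi}\rangle .
$$

### The perfect correlations

Additive arguments in cyclic groups were applied to GHZ correlations in [6,8]. We use Kneser's theorem [9]. If $A_1,A_2,A_3$ are nonempty subsets of a finite abelian group, and $H$ is the group of translations preserving their sum, then

$$
|A_1+A_2+A_3|\ge\sum_j|A_j+H|-2|H|.
$$

Take $A_j=\{\phi\in Z_L:f_j(\phi)=1\}$, so that $|A_j|=Lx_j/2$. The outcome $+++$ is forbidden at $\theta=\pi$, so almost surely $\pi\notin A_1+A_2+A_3$. If all three sets are nonempty, the sum therefore misses a whole coset of $H$, and

$$
\sum_j|A_j+H|\le L+|H|.
$$

For trivial $H$ this gives

$$
x_1+x_2+x_3\le2+2/L. \tag{2}
$$

A nontrivial $H$ contains $\pi$, and $A_j$ is disjoint from $A_j+\pi$. Then $|A_j+H|\ge2|A_j|$ and $|H|\le L/2$, so $\sum x_j\le3/2$. If some $A_j$ is empty, $\sum x_j\le2$. Thus (2) holds in every case.

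Averaging (2) and letting $L\to\infty$ gives $\omega\le2/3$, the bound in I.

### The first two harmonics

To get below 2/3 we use the constancy of the coincidence rate. That detection models tend to make this rate depend on the angles is familiar from the two-particle case [10]. By (1),

$$
E(u_1u_2u_3)=\tfrac12p_3\,s(\pi/L)^3,\qquad E(w_1w_2w_3)=0, \tag{3}
$$

while $E(x_1x_2x_3)=p_3$ and $E(x_ix_j)=p_2$ for $i\ne j$.

Consider one station with $x>0$. Write

$$
b=\frac{\pi x}2,\qquad c=\cos b,\qquad u=x\,s(b)\,\zeta,\qquad w=x\,s(b)\,\xi .
$$

We claim that

$$
|\xi|\le c,\qquad |\xi-c\zeta^2|\le1-|\zeta|^2. \tag{4}
$$

For given $x$, the modulus of $w$ is largest when the detection set consists of two opposite arcs of length $\pi x$. Hence $|w|\le\sin(\pi x)/\pi$, which is the first inequality.

For the second we use the exponential transform from the classical Markov moment problem [11]. The Poisson integral of the indicator of $\{f=1\}$ takes values in $(0,1)$. It is the real part of an analytic function $F(z)=x/2+uz+wz^2+\cdots$ in the unit disc. Consequently

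$$
\frac{e^{i\pi F(z)}-\cos b}{i\sin b}=1+2m_1z+2m_2z^2+\cdots
$$

has positive real part. Expansion gives $m_1=e^{ib}\zeta$ and $m_2=e^{ib}(\xi+i\zeta^2\sin b)$.

By the Herglotz representation, $m_k=\int\epsilon^k\,d\nu(\epsilon)$ for a probability measure $\nu$ on the unit circle. Therefore

$$
|\xi-c\zeta^2|=|m_2-m_1^2|\le\int|\epsilon-m_1|^2d\nu=1-|\zeta|^2,
$$

which proves (4).

Now fix the hidden variable, suppose all $x_j>0$, and label the stations so that $x_1\le x_2\le x_3$. Then $c_1\ge c_2\ge c_3\ge0$. Put $Z=\zeta_1\zeta_2\zeta_3$ and $R_j=|\zeta_j|^2$. Replacing each $\xi_j$ in turn by $c_j\zeta_j^2$, and using (4), we get

$$
\begin{aligned}
|\xi_1\xi_2\xi_3-c_1c_2c_3Z^2|
&\le c_2c_3(1-R_1)+c_1c_3R_1(1-R_2)+c_1c_2R_1R_2(1-R_3)\\
&\le c_1c_2(1-|Z|^2).
\end{aligned}
$$

Taking real parts gives

$$
\operatorname{Re}\xi_1\xi_2\xi_3\ge c_1c_2\left[(1+c_3)(\operatorname{Re}Z)^2-1\right]. \tag{5}
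$$

Introduce

$$
\alpha=\frac{\pi x_1}2,\quad\beta=\frac{\pi x_2}2,\quad\gamma=\frac{\pi x_3}4,\quad t=\cos\gamma\,\operatorname{Re}Z,
$$

$$
P=s(\alpha)s(\beta)s(\gamma),\qquad Q=\cos\alpha\cos\beta\cos\gamma,\qquad q=\tfrac54Q .
$$

Since $s(2\gamma)=s(\gamma)\cos\gamma$ and $1+c_3=2\cos^2\gamma$, inequality (5) yields

$$
\operatorname{Re}\left(u_1u_2u_3-\tfrac54w_1w_2w_3\right)\le x_1x_2x_3\,\Gamma,\qquad \Gamma=P\left[t-q(2t^2-1)\right]. \tag{6}
$$

If $x_1=0$, both sides vanish.

In the next section we show that, whenever $0<x_1\le x_2\le x_3\le1$, $\sum x_j\le2$ and $|t|\le\cos\gamma$,

$$
\Gamma\le\frac{2n}{15}-\frac3{26},\qquad n=\frac1{x_1}+\frac1{x_2}+\frac1{x_3}. \tag{7}
$$

After multiplication by $x_1x_2x_3$, both sides are continuous on the compact set $0\le x_1\le x_2\le x_3\le1$, $|t|\le\cos\gamma$. Hence under the weaker condition (2) the multiplied inequality holds with a uniform error $\varepsilon_L\to0$. We obtain the Bell-type inequality

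$$
\operatorname{Re}\left(u_1u_2u_3-\tfrac54w_1w_2w_3\right)+\tfrac3{26}x_1x_2x_3\le\tfrac2{15}(x_1x_2+x_1x_3+x_2x_3)+\varepsilon_L .
$$

It is symmetric in the stations, so the labelling no longer matters. Averaging it with (3) and letting $L\to\infty$ gives $\frac8{13}p_3\le\frac25p_2$, which is III. The argument also shows that each $\eta>13/20$ is excluded by finitely many settings.

## 4. Proof of the inequality (7)

We use the expansions

$$
-\ln s(r)=\sum_{k\ge1}e_kr^{2k},\qquad-\ln\cos r=\sum_{k\ge1}(4^k-1)e_kr^{2k}, \tag{8}
$$

valid for $0\le r<\pi/2$, in which all $e_k>0$ and $e_1=1/6$. Note also that $n\ge9/2$, and that the bracket in (6) is at most $q+1/(8q)$.

### The case $q\ge1/\sqrt8$

Let $\tau^2=(\alpha^2+\beta^2+\gamma^2)/3$. By (8) and Jensen's inequality, $P\le s(\tau)^3$ and $Q\le\cos^3\tau$. The second bound forces $\tau<0.855$. Hölder's inequality gives

$$
\left(x_1^2+x_2^2+\tfrac14x_3^2\right)n^2\ge(2+4^{-1/3})^3,
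$$

and hence $2\tau n/15>0.5157$.

The function $q+1/(8q)$ is increasing for $q\ge1/\sqrt8$. Therefore

$$
\tau\left(\Gamma+\frac3{26}\right)\le K(\tau):=\frac{\tan^3\tau}{10\tau^2}+\frac{5\sin^32\tau}{32\tau^2}+\frac{3\tau}{26}.
$$

It suffices to show that $K\le0.5157$ on $[0,0.855]$.

The first term of $K$ has nonnegative Taylor coefficients, so it is convex. The second term, call it $K_2$, satisfies

$$
K_2''=\left[24\left(\cot2\tau-\frac1{2\tau}\right)^2-12\right]K_2,\qquad 0\le K_2\le\tfrac54\tau e^{-2\tau^2}<0.38 .
$$

Thus $K''\ge-4.6$. On an interval of length $\ell$, then, $K$ exceeds its larger endpoint value by at most $0.575\,\ell^2$. Applying this between consecutive entries of the following table proves the bound.

| $\tau$ | 0 | 0.35 | 0.5 | 0.6 | 0.7 | 0.8 | 0.84 | 0.855 |
|---|---|---|---|---|---|---|---|---|
| $K$, rounded up | 0 | 0.4212 | 0.4953 | 0.5096 | 0.5079 | 0.5067 | 0.5113 | 0.5143 |

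### The case $q<1/\sqrt8$

Now $0<Q<0.283$. Since $\alpha\le\beta\le2\gamma$, we have $Q\ge\cos^22\gamma\,\cos\gamma$. This would exceed 0.299 if $\cos\gamma\ge8/9$, so $t<8/9$. Also $\beta\ge\pi/4$, since otherwise $Q\ge\cos^3(\pi/4)$.

The bracket in (6) is at most $\min(1,\,2^{-3/4}q^{-1/6})$:

- For $q\le9/32$ it is at most $\frac89-\frac{47}{81}q$. The product of this with $q^{1/6}$ is largest at $q=72/329$, where it is below $0.592<2^{-3/4}$.
- For $9/32\le q\le1/\sqrt8$ it is at most $q+1/(8q)<1$. The product of this with $q^{1/6}$ is convex in $\ln q$, and is at most $2^{-3/4}$ at both endpoints.

As $2^{-3/4}(4/5)^{1/6}<0.573$, it follows that

$$
\Gamma\le0.573\,e^{h(\alpha)+h(\beta)+h(\gamma)},\qquad h(r)=\ln s(r)-\tfrac16\ln\cos r. \tag{9}
$$

By (8), the coefficient of $r^2$ is the only negative Taylor coefficient of $h$. Hence $h'''\ge0$, and $h$ first decreases from 0 and then increases. Moreover $h''\le-\frac13+\frac16\sec^2r\le0$ on $[0,\pi/4]$.

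We also have $x_1\le2-2x_2$ and $n\ge1/x_1+4/(2-x_1)$. So $x_2>4/5$ implies $n>5$, and $x_2>9/10$ implies $n>7$. There are three possibilities.

*(a) $x_2>9/10$.* Then $\Gamma\le s(9\pi/20)<0.7$, while the right side of (7) exceeds 0.8.

*(b) $x_2\le9/10$ and $n>5$.* Both $h(\pi/4)$ and $h(9\pi/20)$ are below $-0.047$, so $h(\beta)<-0.047$ and $h(\alpha),h(\gamma)\le0$. By (9), $\Gamma<0.547$, while the right side of (7) exceeds 0.551.

*(c) $n\le5$.* Then $x_1\le x_2\le4/5$. Put

$$
k_1=\tfrac\pi2h'(\pi/3)=-0.1396\ldots,\qquad k_3=\tfrac\pi4h'(\pi/6)=-0.0640\ldots
$$

With $d=x-2/3$, consider

$$
\Delta(x)=h(\pi x/2)-h(\pi/3)-k_1d-\frac{9d^2}{16x}.
$$

This function has a double zero at $x=2/3$ and a positive third derivative, so $\Delta/d^2$ is increasing. Since $\Delta(4/5)=-0.0023\ldots$, we have $\Delta\le0$ on $(0,4/5]$.

Apply this to $x_1$ and $x_2$, and bound $h(\gamma)$ by its tangent at $\pi/6$. With $d_j=x_j-2/3$, the identity $n-\frac92=\frac94\sum(d_j^2/x_j-d_j)$ then gives

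$$
\begin{aligned}
h(\alpha)+h(\beta)+h(\gamma)\le{}&2h(\pi/3)+h(\pi/6)+\tfrac14\left(n-\tfrac92\right)\\
&+\left(k_1+\tfrac9{16}\right)\sum_jd_j+(k_3-k_1)d_3-\frac{9d_3^2}{16x_3}.
\end{aligned}
$$

Here $2h(\pi/3)+h(\pi/6)=-0.1710\ldots$ and $\sum d_j\le0$. The last two terms total at most $\frac49(k_3-k_1)^2<0.0026$. By (9),

$$
\Gamma\le0.4844\,e^{(n-9/2)/4}.
$$

This convex function of $n$ lies below $2n/15-3/26$ at $n=9/2$, where $0.4844<0.4846$, and at $n=5$, where $0.549<0.551$. It therefore does so in between. This completes the proof of (7).

## 5. Two toy prism models

For $0\le\ell\le\pi$, let $W_\ell(\phi)$ equal $+1$ on the arc $[-\ell/2,\ell/2)$, $-1$ on the opposite arc, and 0 elsewhere. The function $W_\ell$ has only odd harmonics, and $|W_\ell|$ has only even ones. In both cases the $m$th Fourier coefficient is $2\sin(m\ell/2)/(\pi m)$, read as $\ell/\pi$ for $m=0$.

Let $\lambda_1,\lambda_2$ be independent uniform angles, and set $\lambda_3=-\lambda_1-\lambda_2$. Station $j$ responds with $f_j=g_j(\phi_j+\lambda_j)$. For $0\le a\le\pi/2$ we consider two choices of $(g_1,g_2,g_3)$:

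$$
\begin{aligned}
\text{type A:}&\quad\big(W_a,\ W_{\pi-a},\ W_\pi\big),\\
\text{type B:}&\quad\big(W_a(\cdot+\tfrac\pi4)+W_a(\cdot-\tfrac\pi4),\ W_{\pi-a},\ W_{\pi/2}\big).
\end{aligned}
$$

The two windows in type B do not overlap. With $x=a/\pi$, the single efficiencies are $(x,1-x,1)$ for type A and $(2x,1-x,\frac12)$ for type B.

Any two of the $\lambda_j$ are independent, and

$$
E\prod_jg_j(\phi_j+\lambda_j)=\sum_m\hat g_1(m)\hat g_2(m)\hat g_3(m)\,e^{im\theta}. \tag{10}
$$

The same formula holds when some $g_j$ are replaced by $|g_j|$ or by 1. By the parity of the harmonics, every such moment with exactly one or two signed factors vanishes. Thus the outcomes are uniform when fewer than three stations fire, and the triple outcomes have probabilities

$$
\tfrac18\big(E|f_1f_2f_3|+a_1a_2a_3\,E(f_1f_2f_3)\big). \tag{11}
$$

For type A, formula (10) gives

$$
E|f_1f_2f_3|=x(1-x),\qquad E(f_1f_2f_3)=D_a(\theta):=\frac8{\pi^3}\sum_{m=1,3,5,\dots}\frac{\sin ma}{m^3}\cos m\theta. \tag{12}
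$$

The sine series of $a(\pi-a)$ shows that $D_a(0)=x(1-x)$.

Type B has *exactly the same* triple statistics. Doubling the first window multiplies its coefficients by $2\cos(m\pi/4)$. Halving the third window replaces $\sin(m\pi/2)$ by $\sin(m\pi/4)$. The products in (10) are therefore unchanged. Type B, however, produces fewer incomplete events in which two stations fire, and this is what independent errors require.

These toy models have perfect correlations and a constant triple efficiency, but their fringe is not yet a cosine.

## 6. Complete infinite prism models

We now mix toy models with different values of $a$, and let them act on odd multiples $k\phi_j$ of the phases. The use of odd multiples is due to Branciard and Gisin [5], whose approximate two-bit protocol corresponds to $a=\pi/2$.

Let $\sigma_k$, for finitely many odd $k$, be nonnegative continuous functions on $[0,\pi/2]$ that vanish at 0. Extend them by $\sigma_k(\pi-a)=\sigma_k(a)=-\sigma_k(-a)$, and suppose that

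$$
\sum_k\sigma_k(kr)=\sin r. \tag{13}
$$

Their sine coefficients are $b_k(m)=\frac4\pi\int_0^{\pi/2}\sigma_k(a)\sin ma\,da$ for odd $m$. Condition (13) says that $\sum_{km=l}b_k(m)$ equals 1 for $l=1$ and 0 otherwise. Hence by (12),

$$
\sum_k\frac1{k^3}\int_0^{\pi/2}D_a(k\theta)\,\sigma_k(a)\,da=\frac2{\pi^2}\sum_{k,m}b_k(m)\frac{\cos km\theta}{(km)^3}=\frac2{\pi^2}\cos\theta. \tag{14}
$$

The hidden variable consists of three independent parts:

- a pair $(k,a)$ drawn with weight $\sigma_k(a)\,da/(Mk^3)$, where $M$ is the normalizing constant;
- the angles $\lambda_j$;
- a uniformly random assignment of the three response functions to the stations.

Each station evaluates its function at $k\phi_j+\lambda_j$. The triple efficiency is the mean of $x(1-x)=D_a(0)$, which by (14) is

$$
p=\frac2{\pi^2M}.
$$

By (11) and (14), the conditional probabilities are exactly (1), for both types. Already the choice $\sigma_1(a)=\sin a$, with no other $k$, gives a complete model with $p=2/\pi^2$.

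A better choice starts from

$$
G(r)=\sin r-\tfrac1{11}\sin11r .
$$

This function is odd, and it is nonnegative on $[0,\pi]$ because $|\sin11r|\le11|\sin r|$. Since $\cos(11\pi/6)=\cos(\pi/6)$, it satisfies

$$
G(r)+G(r-\pi/3)=\sqrt3\,G(r-\pi/6). \tag{15}
$$

On $[0,\pi/2]$ define

$$
\sigma_1(a)=\begin{cases}0,&a\le\pi/6,\\ \sqrt3\,G(a-\pi/6),&a\ge\pi/6,\end{cases}\qquad\sigma_3(a)=G(a/3),\qquad\sigma_{11}(a)=\frac{\sin a}{11}.
$$

By symmetry, (13) reduces to $\sigma_1(r)+\sigma_3(3r)=G(r)$ on $[0,\pi/2]$. For $r\le\pi/6$ this is immediate. For $r\ge\pi/6$ we have $\sigma_3(3r)=\sigma_3(\pi-3r)=-G(r-\pi/3)$, and it follows from (15).

Let $\bar x$ be the mean of $x=a/\pi$. Integration gives

$$
\begin{aligned}
M&=\sqrt3\int_0^{\pi/3}G\,dr+\frac19\int_0^{\pi/6}G\,dr+11^{-4}\\
&=\frac{120}{121}\cdot\frac{1+4\sqrt3}9+11^{-4},\\[4pt]
\pi M\bar x&=\sqrt3\int_0^{\pi/3}\Big(r+\frac\pi6\Big)G\,dr+\frac13\int_0^{\pi/6}rG\,dr+11^{-4}\\
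&=\frac53\,(1+11^{-3})-\frac{120}{121}\cdot\frac{\sqrt3\,\pi}9+11^{-4}.
\end{aligned}
$$

Thus $M\approx0.87370$, $p\approx0.231936$ and $\bar x\approx0.38924$.

### Maximal single efficiency

Use type A. Its three efficiencies add up to 2 for every $a$, so the random assignment gives $\omega=2/3$. The single outcomes are unbiased and the stations are symmetric, as required in [1]. This completes the proof of I.

A large $\omega$ alone is easy to approach, by adding hidden states in which only two stations ever fire. The present model attains the maximum while keeping a triple efficiency above 23% at all angles.

### Independent errors

Use type B. Let $r_i$ be the probability that the stations which fire are exactly those of a given set of size $i$. Pairwise independence and the efficiencies $(2x,1-x,\frac12)$ give, by inclusion and exclusion,

$$
r_3=p,\qquad r_2=\frac{1+\bar x-2p}6,\qquad r_1=\frac{1-2p}6,\qquad r_0=p-\frac{\bar x}2 .
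$$

With $\kappa=0.665$ we find

$$
r_2/p=0.6649\ldots<\kappa,\qquad r_1/p<0.39<\kappa^2,\qquad r_0/p<0.17<\kappa^3. \tag{16}
$$

It remains to add incomplete events, a device familiar from [12]. Run the model with probability $\eta^3/p$. For each proper subset $J$ of the stations, add with probability

$$
\eta^{|J|}(1-\eta)^{3-|J|}-\eta^3\,r_{|J|}/p \tag{17}
$$

a hidden state in which the stations in $J$ give independent fair signs and the others never fire.

For $\eta\le0.6006$ we have $(1-\eta)/\eta\ge\kappa$, so by (16) the numbers (17) are nonnegative. Together with $\eta^3/p$ they sum to 1. Every detection pattern now has its independent-error probability. Outcomes in incomplete events are uniform, and triple events obey (1). This proves II.

## 7. Realistic experiments

Actual fringes have a visibility $V<1$. Our models reproduce this if one station reverses its outcome with probability $(1-V)/2$. A three-particle GHZ experiment of this kind with efficiency at most 60% therefore has a local explanation, whatever phases it uses.

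More particles help the experimenter. Consider $N$ stations with independent errors and $N$-fold probabilities $2^{-N}(1+Va_1\cdots a_N\cos\theta)$, where $\theta=\sum\phi_j$. We claim that

$$
V\le s(\pi\eta/2)^N\ \Longrightarrow\ \text{a complete prism model exists}\ \Longrightarrow\ V\le2\,s(\pi\eta/2)^N. \tag{18}
$$

At $\eta=1$ the last condition is Żukowski's bound [13]. Related bounds for a restricted family of two-photon models were studied by Santos [14].

For the first implication, put $V'=V/s(\pi\eta/2)^N\le1$. Draw angles $\lambda_j$ with joint density $(2\pi)^{-N}(1+V'\cos\sum\lambda_j)$, and set $f_j=W_{\pi\eta}(\phi_j-\lambda_j)$. Consider the mean of a product of factors $1$, $|f_j|$ or $f_j$, one for each station. The cosine contributes only if every factor is $f_j$, and then gives $V\eta^N\cos\theta$. These are exactly the required moments.

For the second implication, use the step functions of Section 3. By (4), $|u_j|\le\frac2\pi\sin(\pi x_j/2)$. This concave function lies below its tangent $T(x_j)$ at $x_j=\eta$. Independent errors give $E\prod_{j\in J}x_j=\eta^{|J|}$ for every set $J$, and so

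$$
\tfrac12V\eta^Ns(\pi/L)^N=E\prod_ju_j\le E\prod_jT(x_j)=T(\eta)^N=\eta^Ns(\pi\eta/2)^N .
$$

Letting $L\to\infty$ proves (18).

Since $\ln s(r)\le-r^2/6$, with asymptotic equality as $r\to0$, the critical efficiency $\eta_N^*$ at fixed $0<V<1$ satisfies

$$
(1-o(1))\sqrt{\frac{24\ln(1/V)}{\pi^2N}}\le\eta_N^*\le\sqrt{\frac{24\ln(2/V)}{\pi^2N}} .
$$

Buhrman, Høyer, Massar and Röhrig [8] obtained $O(N^{-1/6})$ at constant noise, under weaker assumptions on the statistics. For the full statistics with independent errors, (18) fixes the exponent at $-1/2$. It also proves that arbitrarily small efficiencies can be tolerated at every positive visibility, for which [6] gave evidence.

For three particles, the exact value of $\eta^*$ within $[0.6006,\,0.65]$ remains open. The upper bound assumes perfect correlations, and the models cover the phase measurements of the GHZ interferometer rather than arbitrary spin measurements.
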